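\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\id}{id}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Tits indices of pointwise split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a semisimple group over a local ring can be anisotropic although
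it is split over every residue field, even when the strict henselization of
the ring is factorial. We determine the exceptional Tits indices that arise in
this way over such rings; they include all indices of types $E_8$, $F_4$ and $G_2$.
We also prove that Nisnevich and Zariski local triviality of torsors under a split
semisimple group agree on normal schemes only if the group is special.
A single ordinary double point gives counterexamples for all other simply
connected groups.
\end{abstract}

\maketitle

\section{Introduction}

The list of indices of semisimple groups found by Tits~\cite{Tits66} over fields
remains valid over connected semilocal rings, as was shown by Petrov and
Stavrova~\cite{PS}. Their theorem does not say how the index over a ring $R$ is
related to the indices over its residue fields. For regular $R$ the generic point
is expected to decide: this is the content of the conjectures of
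Grothendieck--Serre on torsors and of Colliot-Th\'el\`ene--Panin on parabolic
subgroups, see~\cite{Ces,Liu}. The first of them was proved by Fedorov and
Panin~\cite{FP,Pa} when $R$ contains a field, and by Liu~\cite{Liu} when $R$ is
unramified. For singular $R$ the generic point is clearly not enough, since an
anisotropic Pfister form splits generically on the cone over its own quadric.
The real question is whether all points together are enough.
Ojanguren~\cite{Oj} showed that they are not for Azumaya algebras on normal
surfaces. Examples of this kind are governed by local class groups
\cite[Ch.~8]{CTS}. They disappear when the strict henselizations of $R$ are
factorial, and they say nothing about torsors under simply connected groups.

In this paper we show that class groups give only the first of a series of
obstructions, which come from the whole Chow ring of the split group. As a result, a group
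that is split at every point of a factorial local ring can be anisotropic of type $E_8$.
More precisely, over local domains with factorial strict henselizations, pointwise
split groups realize all exceptional indices of inner type except four, and these
four do not occur (Theorem~\ref{thm:ind}). Three of the four occur over normal rings.
Each example has a variant over a semilocal domain with two maximal ideals, where the group
is split even Zariski locally.

The same method characterizes the products of the groups $\SL_n$ and $\Sp_{2n}$:
they are the only split semisimple groups whose pointwise trivial torsors over
normal local rings are trivial (Theorem~\ref{thm:special}). For all other simply
connected groups one counterexample ring suffices, and its singularity is a split
ordinary double point of dimension $6$ (Theorem~\ref{thm:node}). Thus the
Grothendieck--Serre theorem does not extend to this singularity, even for torsors
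that are trivial over the henselization.

The proof has a geometric part and a cycle-theoretic part. We twist the cone over a
flag variety by a versal torsor and cut it by generic equations, so that only one
vertex survives, and the torsor is trivial at that vertex
(Proposition~\ref{prop:ring}). The equations being generic, all cycles on the
resulting punctured spectrum are equivariant. A parabolic subgroup over the ring
would give a cycle that is not (Theorem~\ref{thm:main}). The idea of certifying an
index by a generic torsor and the Chow ring of the group is taken
from~\cite[\S\,7]{PS} and~\cite{PSZ}. Our use of the group action on cycles is close
to~\cite{PSe}, and the use of two singular points goes back to~\cite{Oj}.

All our examples are singular, and we make no progress on the ramified case of the
Grothendieck--Serre conjecture. We also do not decide whether the index
$E_{7,\,1}^{48}$ occurs for pointwise split groups over normal rings, and we do not
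classify the classical types. For the latter, Proposition~\ref{prop:C} shows that
infinitely many of Tits' indices must be omitted.

\section{Torsors and flag varieties}\label{sec:prelim}

We fix an arbitrary field $k$. References of the form Exp.~XXVI are to~\cite{SGA}.
Indices are named as in~\cite[\S\,6]{PS}, and vertices of Dynkin diagrams are
numbered as in Bourbaki.

Let $H$ be a split semisimple group over $k$, with a split maximal torus $T$ and a
Borel subgroup $B\supset T$. The character lattice $T^*$ lies in the weight lattice
$\Lambda$, which has the basis of fundamental weights $\omega_i$. We write $P_i$ for
the standard maximal parabolic subgroup attached to the vertex $i$. If $\xi$ is an
$H$-torsor over a $k$-algebra $R$ and $Z$ is an $H$-variety, $Z_\xi$ denotes the
twisted form of $Z$. A torsor is \emph{pointwise trivial}, and a group scheme is
\emph{pointwise split}, if it is trivial, respectively split, over every residue
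field of $R$. By Hensel's lemma a torsor is pointwise trivial if and only if it is
locally trivial in the Nisnevich topology.

For a parabolic subgroup $Q$, the $R$-points of $(H/Q)_\xi$ are the reductions of $\xi$ to
$Q$, and also the parabolic subgroups of $H_\xi$ of the type of $Q$
(Exp.~XXVI Lemme~3.20). Let $R$ be connected and semilocal. Then $H_\xi$ is anisotropic if
and only if no $(H/P_i)_\xi$ has an $R$-point. Suppose that $H$ is the derived subgroup of
the standard Levi subgroup of a split group $G_0$ obtained by removing a set $J$ of
vertices. If $H_\xi$ is anisotropic, then the corresponding parabolic subgroup of
$(G_0)_\xi$ is minimal (Exp.~XXVI Prop.~1.20). So $J$ is the set of circled vertices in the
Tits index of $(G_0)_\xi$.

We call $H$ \emph{special} if it is a product, possibly empty, of groups $\SL_n$ and
$\Sp_{2n}$. A parabolic subgroup $P$ is \emph{special} if the derived subgroup of its Levi
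subgroup is; for example, $B$ is special. Over a semilocal ring, torsors under special
groups and split tori are trivial, and hence so are torsors under special parabolic
subgroups (Exp.~XXVI Cor.~2.3). Therefore, if $P$ is special and $(H/P)_\xi$ has a point
over a semilocal ring, then $\xi$ is trivial over that ring.

Let $P\ne H$ be a standard parabolic subgroup and $\LL$ an ample $H$-linearized line bundle
on $Y=H/P$. The \emph{cone}
$$
C=\Spec\bigoplus_{m\ge 0}\HH^0(Y,\,\LL^m)
$$
is a normal affine $H$-variety. Denote its vertex by $0$ and set $C^\circ=C\setminus\{0\}$.
The total space $\tilde C$ of $\LL^{-1}$ is proper over $C$. Its zero section, which we
identify with $Y$, is contracted to $0$, and the complement of $Y$ maps isomorphically onto
$C^\circ$. In particular $C^\circ$ is smooth and is a $\Gm$-torsor over $Y$.

A Noetherian domain is \emph{geometrically factorial} if the strict henselizations of all
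its local rings are factorial. The Brauer group of such a domain injects into that of its
fraction field (Grothendieck; see~\cite[\S\,3.5]{CTS}).

\section{Chow-theoretic lemmas}

We use the basic properties of Chow rings of smooth varieties~\cite{Ful}. They extend to
localizations and henselizations of such varieties by passing to the limit. By the
localization sequence and homotopy invariance, the pull-back $\CH(V)\to\CH(V')$ is
surjective whenever $V'$ is a localization of a vector bundle over $V$. If $O$ is open in an
affine space and has a rational point, then $\CH(V)\to\CH(V\times O)$ is bijective, the
inverse being the restriction to that point.

By a theorem of Grothendieck~\cite{Gr}, the pull-back $\CH(H/B)\to\CH(H)$ is surjective, and
its kernel is generated by the first Chern classes of the characters in $T^*$. In particular
$\CH^1(H)=\Lambda/T^*$, and $\CH(H)$ does not change under field extensions. Put
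$$
d_p(H)=\dim_{\FF_p}\CH(H)/p.
$$
This number is multiplicative in products. For simply connected simple groups we need the
following values, which are read off from Kac's table (\cite[Table~2]{Kac}; see
also~\cite[\S\,4]{PSZ}):
\begin{itemize}
\item $d_2=1$ for types $A$ and $C$; $d_2=2$ for $G_2$, $\Spin_7$, $\Spin_8$, $\Spin_{10}$,
$E_6$; $d_2=4$ for $\Spin_{12}$; $d_2=8$ for $\Spin_{14}$, $E_7$;
\item $d_3=1$ for the classical types; $d_3=3$ for $F_4$, $E_6$;
\item $d_5=5$ for $E_8$; $d_5=1$ for all other types.
\end{itemize}

Let us say that a parabolic subgroup $Q$ is \emph{detected} if the pull-back
$$
\CH^{>0}(H/Q)\to\CH(H)
$$
along the projection is not zero.

\begin{lem}\label{lem:det}
\begin{enumerate}
\item\label{it:dp} Let $M$ be the derived subgroup of a Levi subgroup of $Q$. If
$d_p(H)>d_p(M)$ for some prime $p$, then $Q$ is detected.
\item\label{it:pic} If $\omega_i\notin T^*$, then $P_i$ is detected.
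\item\label{it:borel} If $H$ is not special, then $B$ is detected.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $Q$ to be standard. The map $H/B\to H/Q$ is a Zariski locally trivial fibration
with the cellular fiber $Q/B$, which is the variety of Borel subgroups of $M$. By the
Leray--Hirsch theorem for Chow rings~\cite{EG}, $\CH(Q/B)$ is the quotient of $\CH(H/B)$ by
the ideal generated by $\CH^{>0}(H/Q)$. The group $T^*$ surjects onto the character lattice of
$T\cap M$. Applying Grothendieck's theorem to $H$ and to $M$, we get
\begin{equation}\label{eq:levi}
\CH(H)\big/\bigl(\CH^{>0}(H/Q)\bigr)\simeq\CH(M).
\end{equation}
This gives \eqref{it:dp}. Part \eqref{it:pic} holds because the generator of $\Pic(H/P_i)$
pulls back to the class of $\pm\omega_i$ in $\Lambda/T^*$.

For \eqref{it:borel} we must show that $\CH^{>0}(H)\ne 0$. If $H$ is not simply connected,
then $\CH^1(H)\ne 0$. If $H$ is simply connected and not special, it has a Levi subgroup whose
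derived subgroup $M$ is $G_2$, $\Spin_7$ or $\Spin_8$. Then $d_2(H)\ge d_2(M)=2$
by~\eqref{eq:levi}.
\end{proof}\medskip

\begin{lem}\label{lem:cone}
Let $F/k$ be a field extension. Denote by $A$ the henselization of $C_F$ at the vertex, and by
$A^\circ$ the punctured spectrum of $A$.
\begin{enumerate}
\item\label{it:inj} For every smooth $F$-variety $Z$ the pull-back
$\CH(Z\times C_F^\circ)\to\CH(Z\times A^\circ)$ is injective.
\item\label{it:ufd} If $\LL$ generates $\Pic(Y)$, then the strict henselization of $A$ is
factorial.
\end{enumerate}
\end{lem}
\begin{proof}
We work over $F$.

{\bf 1.} Let $\alpha$ be in the kernel, and extend it to
$\tilde\alpha\in\CH(Z\times\tilde C)$. There is an \'etale neighborhood $C_1\to C$ of the
vertex, with a single rational point $0$ over it, such that $\alpha$ vanishes on
$Z\times(C_1\setminus\{0\})$. The smooth variety $\tilde C_1=\tilde C\times_CC_1$ contains $Y$
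as a divisor with complement $C_1\setminus\{0\}$. So on $Z\times\tilde C_1$ the class
$\tilde\alpha$ is the push-forward of some $\beta\in\CH(Z\times Y)$. By the self-intersection
formula,
$$
\tilde\alpha|_{Z\times Y}=c_1(\LL^{-1})\cdot\beta.
$$
The push-forward of $\beta$ to $Z\times\tilde C$ has the same restriction to $Z\times Y$. Since
restriction to the zero section is an isomorphism, this push-forward equals $\tilde\alpha$.
Hence $\alpha=0$.

{\bf 2.} We may assume that $F$ is separably closed. By Kempf's vanishing
theorem~\cite[II.4.5]{Jan}, $\HH^1(Y,\,\LL^m)=0$ for $m\ge 1$. So if a line bundle on
$\tilde C_A=\tilde C\times_C\Spec A$ is trivial on $Y$, its trivialization lifts to all
infinitesimal neighborhoods of $Y$. By the theorem on formal functions the bundle then has a
global section without zeros on $Y$, and by properness it is trivial. Thus $\Pic(\tilde C_A)$
embeds into $\Pic(Y)$. The divisor $Y$ maps to the generator $\LL^{-1}$, so it generates
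$\Pic(\tilde C_A)$. As $\tilde C_A$ is regular, we get $\Pic(A^\circ)=0$. Since $A$ is normal of
dimension at least $2$ and $A^\circ$ is regular, $A$ is factorial.
\end{proof}\medskip

\section{Twisted cones}\label{sec:cones}

In this section $H$, $P$, $\LL$ and $C$ are as in Section~\ref{sec:prelim}. Fix a point
$c\in C^\circ(k)$ over the base point of $Y$, and a closed embedding $H\subset\GL_N$. The
quotient $S=\GL_N/H$ is smooth and affine. For an $H$-variety $V$ set
$$
V^\flat=(\GL_N\times V)/H,\qquad h\cdot(g,\,v)=(gh^{-1},\,hv).
$$
This is the twist of $V$ by the torsor $\GL_N\to S$. It is a scheme for all $V$ used below, and
it is affine when $V$ is.

We treat two cases at once:
$$
\begin{array}{llll}
\text{(I)}&W=C,&W^\circ=C^\circ,&w_1=0;\\[2pt]
\text{(II)}&W=C\times C,&W^\circ=C^\circ\times C^\circ,&w_1=(0,\,c),\ w_2=(c,\,0).
\end{array}
$$
Let $\sigma_i\in W^\flat(k)$ be the image of $(1,\,w_i)$. Choose generators $z_1,\,\ldots,\,z_r$
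of the ideal of the finite set $\{\sigma_i\}$ in $k[W^\flat]$, and put
$e=\dim W^\flat-\dim C$. Take indeterminates $t_{jl}$ with $1\le j\le e$ and $1\le l\le r$, and
let $F=k(t_{jl})$. Define $X\subset W^\flat_F$ by the equations
\begin{equation}\label{eq:X}
t_{j1}z_1+\ldots+t_{jr}z_r=0,\qquad j=1,\,\ldots,\,e.
\end{equation}
Let $R$ be the semilocal ring of $X$ at the points $\sigma_i$; it is essentially of finite type
over $k$. Let $\xi$ be the $H$-torsor over $R$ pulled back from $\GL_N\times W\to W^\flat$. We
write $R_i$ for the henselization of $R$ at $\sigma_i$, and $U$, $U_i$ for the complements of
the closed points in $\Spec R$, $\Spec R_i$.

\begin{prop}\label{prop:ring}
\begin{enumerate}
\item\label{it:lift} The map $\Spec R_i\to W^\flat$ has a lifting
$(g,\,\varphi)\colon\Spec R_i\to\GL_N\times W$ that sends the closed point to $(1,\,w_i)$, such
that the $i$-th component $\varphi_i\colon\Spec R_i\to C_F$ of $\varphi$ identifies $R_i$ with
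the henselization of $C_F$ at the vertex. In particular, $\xi$ is trivial over $R_i$.
\item\label{it:vb} The scheme $U$ maps to $(W^\circ)^\flat$ and is a localization of a vector
bundle over it.
\item\label{it:normal} The ring $R$ is a normal domain, and $U$ is regular. If $\LL$ generates
$\Pic(Y)$, then $R$ is geometrically factorial.
\item\label{it:triv} Suppose that $P$ is special. In case {\rm(I)} the torsor $\xi$ is trivial
over $R_{\mathfrak p}$ for every non-maximal prime $\mathfrak p$. In case {\rm(II)} it is trivial
over $R_{\mathfrak p}$ for every prime $\mathfrak p$. In both cases $\xi$ is pointwise trivial.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf 1.} Choose an \'etale neighborhood $S'$ of the base point of $S$, with trivial residue
extension, over which $\GL_N\to S$ has a section through $1$. This section identifies
$W^\flat\times_SS'$ with $S'\times W$. Near $w_i$ the variety $W$ is the product of its $i$-th
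factor $C$ and a smooth variety $C'$, namely a point in case (I) and $C^\circ$ in case (II). So
an \'etale neighborhood of $\sigma_i$ in $W^\flat$ has the form $D\times C$, where
$D=S'\times C'$ is smooth of dimension $e$.

The functions $z_l$ generate the maximal ideal at $\sigma_i$. Hence their restrictions to
$D\times\{0\}$ span the cotangent space of $D$, and the $e$ generic combinations \eqref{eq:X}
give a basis of that space over $F$. By the Jacobian criterion, the subscheme of
$(D\times C)_F$ defined by \eqref{eq:X} is \'etale over $C_F$ at the point over $\sigma_i$, and
the residue field of this point is $F$. The chosen section gives the required lifting.

{\bf 2.} Every point of $U$ is the image of a point of some $U_i$. By \eqref{it:lift},
$\varphi_i$ maps $U_i$ to $C^\circ$. In case (II) the other component of $\varphi$ sends the
closed point to $c$, so it maps all of $\Spec R_i$ to $C^\circ$. Thus $U$ maps to
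$(W^\circ)^\flat$. The functions $z_l$ have no common zero on $(W^\circ)^\flat$. So the equations
\eqref{eq:X}, with the $t_{jl}$ regarded as coordinates on $\Aff^{er}$, define a vector subbundle
of $(W^\circ)^\flat\times\Aff^{er}$. Its generic fiber over $\Aff^{er}$ is
$X\cap(W^\circ)^\flat_F$, and $U$ is a localization of this fiber.

{\bf 3.} By \eqref{it:vb}, $U$ is regular and irreducible. By \eqref{it:lift}, $R$ is normal and
$U$ is dense in $\Spec R$. The last assertion is Lemma~\ref{lem:cone}~\eqref{it:ufd}.

{\bf 4.} The scheme $U$ maps to $(C^\circ)^\flat$, and so to $Y^\flat$. In case (II) each local
scheme $\Spec R_{\mathfrak p}$ maps to $(C^\circ\times C)^\flat$ or to $(C\times C^\circ)^\flat$,
and so again to $Y^\flat$. Hence $Y_\xi$ has a point over each of the indicated local rings, and
$\xi$ is trivial there. The closed points are covered by \eqref{it:lift}.
\end{proof}\medskip

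\begin{thm}\label{thm:main}
Let $R$ and $\xi$ be as above, in either case. If a parabolic subgroup $Q$ of $H$ is detected,
then $(H/Q)_\xi$ has no $R$-point.
\end{thm}
\begin{proof}
Put $Z=H/Q$ and $n=\dim Z$, and let $z_0$ be the base point of $Z$. Suppose that $Z_\xi$ has a
section over $R$, and let $\Gamma\subset(Z_\xi)_U$ be the image of $U$ under it.

{\bf 1.} The scheme $(Z_\xi)_U$ is the pull-back of $(Z\times W^\circ)^\flat\to(W^\circ)^\flat$.
By Proposition~\ref{prop:ring}~\eqref{it:vb} it is a localization of a vector bundle over
$(Z\times W^\circ)^\flat$. Therefore $[\Gamma]$ is the pull-back of a class
$\alpha\in\CH^n((Z\times W^\circ)^\flat)$. From now on we extend scalars to $F$.

Since $\GL_N$ is open in an affine space, the pull-back of $\alpha$ to
$\GL_N\times Z\times W^\circ$ has the form $1\times\bar\alpha$ with
$\bar\alpha\in\CH^n(Z\times W^\circ)$. The maps
$$
(h,\,z,\,w)\mapsto(h^{-1},\,hz,\,hw)\quad\text{and}\quad(h,\,z,\,w)\mapsto(1,\,z,\,w)
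$$
from $H\times Z\times W^\circ$ to $\GL_N\times Z\times W^\circ$ become equal in the quotient by
$H$. Hence
\begin{equation}\label{eq:inv}
a^*\bar\alpha=1\times\bar\alpha\quad\text{in }\CH^n(H\times Z\times W^\circ),
\end{equation}
where $a$ is the diagonal action of $H$ on $Z\times W^\circ$.

{\bf 2.} The lifting $(g,\,\varphi)$ of Proposition~\ref{prop:ring}~\eqref{it:lift} identifies
$Z_\xi$ with $Z$ over $R_i$. Under this identification $\alpha$ pulls back to
$(\id\times\varphi)^*\bar\alpha\in\CH^n(Z\times U_i)$, and $\Gamma$ pulls back to the graph of a
map $U_i\to Z$. This map extends to $\Spec R_i$, because the section is defined over all of $R$.
Now $Z$ is covered by the Weyl translates of the big cell, and $R_i$ is local. So the map
factors through an open subset $O\simeq\Aff^n$ of $Z$. The graph of the inclusion $O\to Z$ has
the class $[z_0]\times 1$ in $\CH^n(Z\times O)=\CH^n(Z)$. Pulling back, we obtain
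\begin{equation}\label{eq:loc}
(\id\times\varphi)^*\bar\alpha=[z_0]\times 1\quad\text{in }\CH^n(Z\times U_i).
\end{equation}

In case (I), \eqref{eq:loc} and Lemma~\ref{lem:cone}~\eqref{it:inj} give
$\bar\alpha=[z_0]\times 1$.

In case (II), let $\bar\alpha_1$ and $\bar\alpha_2$ in $\CH^n(Z\times C^\circ)$ be the
restrictions of $\bar\alpha$ to $Z\times C^\circ\times\{c\}$ and $Z\times\{c\}\times C^\circ$. The
preimage in $C^\circ$ of the open cell of $Y$ containing the base point is a neighborhood $O'$ of
$c$ isomorphic to $\Aff^{\dim Y}\times\Gm$. So on $Z\times C^\circ\times O'$ the class
$\bar\alpha$ equals $\bar\alpha_1\times 1$. For $i=1$ the component $\varphi_2$ maps $\Spec R_1$
into $O'$, and \eqref{eq:loc} becomes $(\id\times\varphi_1)^*\bar\alpha_1=[z_0]\times 1$. By
Lemma~\ref{lem:cone}~\eqref{it:inj}, $\bar\alpha_1=[z_0]\times 1$. In the same way
$\bar\alpha_2=[z_0]\times 1$.

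{\bf 3.} Pull \eqref{eq:inv} back to $H\times Z$ by setting $w=c$ in case (I) and
$w=(c,\,h^{-1}c)$ in case (II). Then $hw$ is $hc$, respectively $(hc,\,c)$. By the previous step,
the left-hand side becomes the pull-back of $[z_0]$ along the smooth map $(h,\,z)\mapsto hz$, and
the right-hand side becomes $1\times[z_0]$. In other words, the graph $\Delta$ of the map
$$
f\colon H\to Z,\qquad f(h)=h^{-1}z_0,
$$
has the class $1\times[z_0]$ in $\CH^n(H\times Z)$. Let $\pi\colon H\times Z\to H$ be the
projection. For $\beta\in\CH^{>0}(Z)$ we get
$$
f^*\beta=\pi_*\bigl([\Delta]\cdot(1\times\beta)\bigr)=\pi_*\bigl(1\times([z_0]\cdot\beta)\bigr)=0.
$$
The map $f$ differs from the projection $H\to H/Q$ by the inversion of $H$. So $Q$ is not detected
over $F$. Since $\CH(H)$ and $\CH(Z)$ do not depend on the field, $Q$ is not detected over $k$
either.
\end{proof}\medskip

\section{Special groups}

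Grothendieck~\cite{Gr} characterized special groups by the property that all their torsors are
Zariski locally trivial. The next theorem shows that much weaker properties already force a group
to be special.

\begin{thm}\label{thm:special}
For a split semisimple group $H$ over $k$ the following are equivalent.
\begin{enumerate}
\item\label{it:s1} $H$ is special.
\item\label{it:s2} Every pointwise trivial $H$-torsor over a normal local domain essentially of
finite type over $k$ is trivial.
\item\label{it:s3} Every Zariski locally trivial $H$-torsor over a normal semilocal domain
essentially of finite type over $k$ is trivial.
\end{enumerate}
\end{thm}
\begin{proof}
Torsors under special groups over semilocal rings are trivial, so \eqref{it:s1} implies
\eqref{it:s2} and \eqref{it:s3}. Suppose that $H$ is not special. Apply the construction of
Section~\ref{sec:cones} to $P=B$ and the anticanonical bundle of $H/B$. By
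Lemma~\ref{lem:det}~\eqref{it:borel} and Theorem~\ref{thm:main} the torsor $\xi$ has no reduction to
$B$, so it is not trivial. By Proposition~\ref{prop:ring}, case (I) violates \eqref{it:s2} and case
(II) violates \eqref{it:s3}.
\end{proof}\medskip

\begin{thm}\label{thm:node}
There is a local domain $R$, essentially of finite type over $k$, with the following properties.
\begin{enumerate}
\item The henselization $R^h$ is isomorphic to the henselization at the origin of
$$
F[x_0,\,x_1,\,x_2,\,x_3,\,y_1,\,y_2,\,y_3]/(x_0^2+x_1y_1+x_2y_2+x_3y_3),
$$
where $F/k$ is purely transcendental. In particular, $R$ is geometrically factorial.
\item For every split simply connected semisimple group $G$ that is not special, there is a
nontrivial $G$-torsor over $R$ that is trivial over $R^h$ and over $R_{\mathfrak p}$ for every
non-maximal prime $\mathfrak p$.
\end{enumerate}
\end{thm}
\begin{proof}
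Let $H$ be the automorphism group of the split octonion algebra, which has type $G_2$, and let
$P=P_1$. Then $Y$ is the five-dimensional quadric of isotropic lines in the space of octonions of
trace zero. Take $\LL={\mathcal O}(1)$, so that $C$ is the displayed quadric cone, and let $R$ and
$\xi$ be given by case (I) of Section~\ref{sec:cones}. The subgroup $P$ is special. By
Proposition~\ref{prop:ring} it only remains to embed $H$ into $G$ so that the torsor induced by $\xi$
is nontrivial.

Since $d_2(G_2)=2$, Lemma~\ref{lem:det}~\eqref{it:dp} and Theorem~\ref{thm:main} show that $Y_\xi$
has no $R$-point. It follows that the norm form of the octonion algebra $\mathbb O$ defined by $\xi$
is not hyperbolic. Indeed, otherwise $\mathbb O$ is the direct sum of two totally isotropic free
submodules of rank $4$. The trace $\mathbb O\to R$ is surjective and $R$ is local, so the trace is
surjective on one of them. Its kernel there contains a unimodular vector, which gives an $R$-point
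of $Y_\xi$.

The action on octonions gives embeddings $H\subset\Spin_7\subset\Spin_8$. By what we have just
proved, $\xi$ induces a nontrivial torsor under each of these three groups. One of them is the
derived subgroup $M$ of a standard Levi subgroup $L$ of $G$. The map
$\HH^1(R,\,M)\to\HH^1(R,\,L)$ has trivial kernel, because $L\to L/M$ has a section. The map
$\HH^1(R,\,L)\to\HH^1(R,\,G)$ is injective by Exp.~XXVI Cor.~5.10. So the induced $G$-torsor is
nontrivial.
\end{proof}\medskip

\section{Existence of indices}

A generically split group over a normal domain is of inner type, since its Dynkin scheme is finite
\'etale and generically constant. So we need only consider the inner indices listed
in~\cite[\S\,6]{PS}.

\begin{thm}\label{thm:ind}
Let $I$ be a Tits index of inner exceptional type other than $E_{7,\,1}^{48}$.
\begin{enumerate}
\item\label{it:e1} There are a normal local domain $R$, essentially of finite type over $k$ and
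regular outside the closed point, and a simple group $G$ over $R$ of index $I$, such that $G$ is
split over $R^h$ and over $R_{\mathfrak p}$ for every non-maximal prime $\mathfrak p$.
\item\label{it:e2} There are a normal semilocal domain $R$, essentially of finite type over $k$ and
with at most two maximal ideals, and a simple group $G$ over $R$ of index $I$, such that $G$ is split
over every local ring of $R$.
\item\label{it:e3} Unless $I$ is ${}^1E_{6,\,2}^{16}$, $E_{7,\,2}^{31}$ or $E_{7,\,4}^{9}$, the rings
in \eqref{it:e1} and \eqref{it:e2} can be chosen geometrically factorial.
\end{enumerate}
Conversely, a generically split group over a geometrically factorial semilocal domain never has the
index ${}^1E_{6,\,2}^{16}$, $E_{7,\,1}^{48}$, $E_{7,\,2}^{31}$ or $E_{7,\,4}^{9}$.
\end{thm}
\begin{proof}
For a split index take $R=k$. Otherwise, let $G_0$ be a split simple group of the given type, and let
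$H$ be the derived subgroup of its standard Levi subgroup obtained by removing the circled vertices.
Suppose that all maximal parabolic subgroups of $H$ are detected. Choose a special parabolic subgroup
$P\ne H$ and apply the construction of Section~\ref{sec:cones}. By Theorem~\ref{thm:main} the group
$H_\xi$ is anisotropic, so $G=(G_0)_\xi$ has the index $I$. By Proposition~\ref{prop:ring}, case (I)
gives \eqref{it:e1} and case (II) gives \eqref{it:e2}. If moreover $H$ is simply connected and $P$ is
maximal, we can take for $\LL$ the ample generator of $\Pic(H/P)$, and \eqref{it:e3} follows. It
remains to choose $G_0$ and $P$.

\medskip

First let $I$ be one of the fifteen indices in the table below. Take $G_0$ simply connected. Then $H$
is simply connected and simple. So are the factors of the derived subgroups $M$ of its maximal Levi
subgroups. The values of $d_p$ listed before Lemma~\ref{lem:det} give the third and fourth columns.

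\medskip

\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c|l}
$H$&$p$&$d_p(H)$&$\max d_p(M)$&$P$&Indices\\
\hline
$G_2$&$2$&$2$&$1$&$P_1$&$G_{2,\,0}^{14}$\\
$\Spin_7$&$2$&$2$&$1$&$P_3$&$F_{4,\,1}^{21}$\\
$\Spin_8$&$2$&$2$&$1$&$P_4$&${}^1E_{6,\,2}^{28}$, $E_{7,\,3}^{28}$, $E_{8,\,4}^{28}$\\
$\Spin_{12}$&$2$&$4$&$2$&$P_6$&$E_{7,\,1}^{66}$, $E_{8,\,2}^{66}$\\
$\Spin_{14}$&$2$&$8$&$4$&$P_7$&$E_{8,\,1}^{91}$\\
$F_4$&$3$&$3$&$1$&$P_1$&$F_{4,\,0}^{52}$\\
$E_6$&$3$&$3$&$1$&$P_2$&${}^1E_{6,\,0}^{78}$, $E_{7,\,1}^{78}$, $E_{8,\,2}^{78}$\\
$E_7$&$2$&$8$&$4$&$P_2$&$E_{7,\,0}^{133}$, $E_{8,\,1}^{133}$\\
$E_8$&$5$&$5$&$1$&$P_2$&$E_{8,\,0}^{248}$
\end{tabular}}
\end{center}

\medskip

In every row $d_p(H)>d_p(M)$ for all $M$, so all maximal parabolic subgroups are detected by
Lemma~\ref{lem:det}~\eqref{it:dp}. The subgroup $P$ in the fifth column is special: its Levi subgroup
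has type $C_3$ when $H=F_4$, and type $A$ otherwise.

\medskip

For the three remaining indices take $G_0$ adjoint, and let $P$ be the Borel subgroup of $H$, with the
anticanonical bundle. The character lattice $T^*$ of $H$ is generated by the roots of $H$ and the
restrictions $\alpha'_j$ of the circled simple roots. We keep the numbering of vertices from $G_0$.

In the case of ${}^1E_{6,\,2}^{16}$ the vertices $2$, $4$ are circled, and $H$ has type $A_2+A_2$. We
have $\alpha'_2=0$ and $\alpha'_4=-\omega_3-\omega_5$. So $\Lambda/T^*\simeq\ZZ/3$, and each of
$\omega_1$, $\omega_3$, $\omega_5$, $\omega_6$ generates it. Lemma~\ref{lem:det}~\eqref{it:pic} applies
to all vertices.

In the case of $E_{7,\,4}^{9}$ the vertices $1$, $3$, $4$, $6$ are circled, and $H$ has type $3A_1$. We
have $\alpha'_1=\alpha'_3=0$, $\alpha'_4=-\omega_2-\omega_5$ and $\alpha'_6=-\omega_5-\omega_7$. So
$\Lambda/T^*\simeq\ZZ/2$, and each of $\omega_2$, $\omega_5$, $\omega_7$ generates it. Again
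Lemma~\ref{lem:det}~\eqref{it:pic} applies to all vertices.

In the case of $E_{7,\,2}^{31}$ the vertices $1$, $6$ are circled, and $H$ has type $D_4+A_1$. We have
$\alpha'_1=-\omega_3$ and $\alpha'_6=-\omega_5-\omega_7$. So $\Lambda/T^*\simeq\ZZ/2$ is generated by
$\omega_7$, and $P_7$ is detected. For a vertex $i$ of $D_4$ the composition $\Spin_8\to H\to H/P_i$ is
the projection of $\Spin_8$ onto its quotient by a maximal parabolic subgroup. It is nonzero on
$\CH^{>0}$ by the third row of the table, so $P_i$ is detected as well.

\medskip

To prove the converse, note that for each of the four indices the simply connected anisotropic kernel
has a factor $\SL_1(E)$, where $E$ is an Azumaya algebra of degree $2$ or $3$. If $G$ is split over the
fraction field $K$ of $R$, then so are its Levi subgroups, and therefore $E_K$ is split. Since
$\Br(R)\to\Br(K)$ is injective and projective $R$-modules are free, $E$ is a matrix algebra. This
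contradicts the anisotropy of $\SL_1(E)$.
\end{proof}\medskip

Among the classical types some indices are never realized by pointwise split groups, whatever the
singularities of the ring.

\begin{prop}\label{prop:C}
Let $R$ be a connected Noetherian semilocal ring in which $2$ is invertible. No pointwise split group
over $R$ has the index $C_{n,\,r}^{(2)}$ with $n-2r\ge 2$.
\end{prop}
\begin{proof}
By~\cite[\S\,6]{PS}, the anisotropic kernel of such a group has a factor of type $C_{n-2r}$ whose Tits
algebra is equivalent to a quaternion algebra $E$. This factor is the unitary group of a hermitian form
of rank $n-2r$ over $E$ with its canonical involution. The form is diagonalizable, with entries
$u_1,\,u_2,\,\ldots$ in $R^\times$, and it is isotropic if $-u_1/u_2$ is a reduced norm. The algebra $E$
is pointwise split. So it suffices to prove that for a pointwise split quaternion algebra $E$ over any
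Noetherian semilocal ring $R$ the map $\Nrd\colon E^\times\to R^\times$ is surjective.

Suppose that a unit $u$ is not a reduced norm. By Noetherian induction we may assume that it becomes one
modulo every nonzero ideal. Since $\Nrd$ is smooth on $\GL_1(E)$, the ring $R$ is then reduced. At a
minimal prime $E$ is split, so it contains an idempotent of reduced norm $0$ and reduced trace $1$.
Clearing denominators, we find $v\in E$ with $\Nrd(v)=0$ and $f=\Trd(v)\ne 0$. Modulo $f$ the element $u$
is the reduced norm of a unit, and this unit lifts to some $x\in E^\times$ because $R$ is semilocal. Then
for some $t\in R$ we have
$$
u\Nrd(x)^{-1}=1+tf=\Nrd(1+tv).
$$
So $u$ is a reduced norm, a contradiction.
\end{proof}

\end{document}
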